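# Free orbit dimension zero through one algebra of matrix sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadwin and Shen proved that the vanishing of their upper free orbit dimension does not depend on the generators. They also proved that it survives adjoining intertwiners, taking joins over diffuse subalgebras, and taking increasing unions. We give a short proof of all these statements. Bounded matrix sequences with subexponential covering numbers form a closed $*$-algebra, and the dimension vanishes exactly when every matrix model can be conjugated into this algebra. Independence of generators follows at once. The closure properties need only one further lemma of linear algebra.

## 1. The theorem and earlier proofs

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$. Subalgebras are unital and tuples are finite. Matrix algebras carry the normalized trace $\operatorname{tr}$, and $\|A\|_2^2=\sum_i\operatorname{tr}(A_i^*A_i)$ for a tuple $A$.

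For a tuple $x$ in $M$, let $\Gamma_R(x;m,k,\gamma)$ be the set of tuples of $k\times k$ matrices of operator norm at most $R$ whose $*$-moments of degree at most $m$ differ from those of $x$ by less than $\gamma$. An *orbit ball* is an open ball for the *orbit distance* $\min_U\|A-UBU^*\|_2$, where $U$ ranges over the unitaries. Let $\nu(\Gamma,\omega)$ be the least number of orbit balls of radius $\omega$, centred in $\Gamma$, that cover $\Gamma$. Following [HS], put
$$
\mathfrak K(x;\omega)=\sup_R\,\inf_{m,\gamma}\,\limsup_{k\to\infty}\frac{\log\nu(\Gamma_R(x;m,k,\gamma),\omega)}{k^2|\log\omega|},
$$
$$
\mathfrak K_1(x)=\limsup_{\omega\to0}\mathfrak K(x;\omega),\qquad \mathfrak K_2(x)=\sup_{0<\omega<1}\mathfrak K(x;\omega).
$$
Then $\mathfrak K_i(M)$ is the supremum of $\mathfrak K_i(x)$ over generating tuples. As in [HS], this notation presupposes finite generation. We set $\log0=0$, so that algebras without microstates need no separate treatment.

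**Theorem A (Hadwin–Shen).** *Let $M$ be finitely generated. Then $\mathfrak K_2(M)=0$ in each of the following cases.*

1. *$\mathfrak K_2(x)=0$ for some generating tuple $x$.*
2. *$M=W^*(N,a)$ with $\mathfrak K_2(N)=0$, and there are $v_j,w_j\in N$ with $\|v_ja-aw_j\|_2\to0$. Here the $*$-moments of $v_j$ and of $w_j$ are assumed to converge to those of compactly supported probability measures $\mu$ and $\mu'$ on $\mathbb C$ with no common atom.*
3. *$M=W^*(N_1,N_2)$, where $\mathfrak K_2(N_1)=\mathfrak K_2(N_2)=0$ and $N_1\cap N_2$ is diffuse.*
4. *$M$ is generated by an increasing sequence of subalgebras $N_j$ with $\mathfrak K_2(N_j)=0$.*

Part (1) is the key theorem of [HS], its Theorem 1. Parts (3) and (4) are its Theorems 6 and 3.

Part (2) contains Theorem 4 of [HS], where $a$ is unitary and $v_j,w_j$ are Haar unitaries. It contains Theorem 5, where $va=aw$ for normal $v,w$ with no common eigenvalue. It also contains the variant in the introduction of [HS], where $a$ is unitary and $\operatorname{dist}_2(aw_ja^*,N)\to0$ for Haar unitaries $w_j\in N$: take $v_j=E_N(aw_ja^*)$.

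The two remaining theorems of [HS], on hyperfinite and weakly thin algebras, are proved in Section 4.

### Earlier proofs

Hadwin and Shen prove (1) by transporting coverings along polynomial maps, using an auxiliary dimension of one tuple "in the presence of" another. For Haar intertwiners and for joins they give two further covering arguments. Both first replace microstates by exact Haar unitary matrices, using a uniqueness theorem for hyperfinite microstates. Hadwin and Li [HL] remove finite generation and treat normal intertwining by another covering argument.

Jung [J2] developed the parallel theory of strong 1-boundedness, and Hayes [H] developed it into 1-bounded entropy. Their results are more general, since they also treat nonzero entropy. They work with microstates relative to fixed microstates of a diffuse self-adjoint element. This makes joins easy, but recovering Theorem A requires a comparison of relative and orbital coverings [H, Appendix A]. Intertwiners are handled there by Hayes's theorem on singular subspaces.

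The shortest treatment of generator independence that I know was suggested in [HJNS] and carried out in [Je]. It first builds a noncommutative functional calculus in which every element of $W^*(x)$ is a $\|\cdot\|_2$-uniformly continuous function of $x$.

### What is new

We list many microstates of each size in a single sequence. Having few microstates then becomes membership in an algebra $\mathcal S$, whose definition mentions neither $M$ nor its generators. This has three consequences.

- Orbit coverings enter the proof of Theorem A only once, in Lemma 3. Part (1) then reduces to the fact that $\mathcal S$ is a closed $*$-algebra.
- One lemma shows that $\mathcal S$ contains its intertwiners. It applies to arbitrary bounded sequences, including conjugating unitaries, so it proves both (2) and (3).
- We need no dimension "in the presence", relative microstates, multivariable functional calculus, bimodule theory or uniqueness of hyperfinite microstates. The deepest result used for Theorem A is Kaplansky's density theorem.

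Some ingredients are old, and we prove them in full. Lemma 2 is a sequential form of Voiculescu's extension argument [V, Proposition 1.6]. The idea that approximate intertwiners lie near a subspace of small dimension comes from [V, GS, HS, H]. Lemma 3 is analogous to Jung's characterization of amenability by conjugacy of embeddings [J3], and $\mathcal S$ plays a role like that of the Pinsker algebras of [HJNS].

## 2. Small sequences and independence of generators

Let $k_1,k_2,\dots$ be positive integers tending to infinity, with repetitions allowed. The finite, possibly empty set $\{s:k_s=k\}$ is called *level $k$*. Let $\mathcal B$ be the $*$-algebra of sequences $A=(A_s)$, $A_s\in M_{k_s}(\mathbb C)$, that are bounded in operator norm. On tuples in $\mathcal B$ use the seminorm
$$\|A\|_2=\limsup_s\|A_s\|_2 .$$

A tuple $A$ in $\mathcal B$ is a *model* of $x$ if the $*$-moments of $A_s$ converge to those of $x$. In that case $\|p(A)\|_2=\|p(x)\|_2$ for every $*$-polynomial $p$. A *conjugate* of $A$ is a tuple $UAU^*$ with $U\in\mathcal B$ unitary. Conjugates of models are models. The phrase "every model" includes every choice of $(k_s)$.

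Let $\operatorname{cov}_\varepsilon$ denote the least number of ordinary closed $\|\cdot\|_2$-balls of radius $\varepsilon$, with arbitrary centres, that cover a set. Put
$$
h_\varepsilon(A)=\limsup_{k\to\infty}k^{-2}\log\operatorname{cov}_\varepsilon\{A_s:k_s=k\}.
$$
Call $A$ **small** if $h_\varepsilon(A)=0$ for all $\varepsilon>0$. A tuple is small exactly when its entries are. By the triangle inequality,
$$
\|A-B\|_2<\delta\quad\Longrightarrow\quad h_{\varepsilon+\delta}(A)\le h_\varepsilon(B).\tag{2.1}
$$

Say that a sequence has *few values* if it takes at most $e^{o(k^2)}$ values on level $k$. A small tuple $A$ can be *rounded*, within any $\delta>0$, to one with few values. To do so, split level $k$ into at most $e^{o(k^2)}$ classes on which $A$ has diameter at most $\delta$. Then replace $A_s$ by the value of $A$ at a chosen member of its class. Rounding does not increase the operator norm bound, and it takes a model of $x$ to a model of $x$.

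**Lemma 1.** *The small elements form a unital $*$-subalgebra $\mathcal S$ that is $\|\cdot\|_2$-closed in $\mathcal B$. Consequently, if $(A,B)$ is a model of $(x,y)$, the tuple $y$ lies in $W^*(x)$, and $A$ is small, then $B$ is small.*

*Proof.* The elements with few values form a unital $*$-algebra. By rounding and (2.1), $\mathcal S$ is its closure. This closure is stable under products, because roundings are uniformly bounded and
$$\|AB-A'B'\|_2\le\|A-A'\|_2\|B\|+\|A'\|\|B-B'\|_2 .$$
For the last assertion, $p(A)\in\mathcal S$ for every $*$-polynomial $p$, and $\|B_i-p(A)\|_2=\|y_i-p(x)\|_2$ can be made arbitrarily close to $0$. ∎

**Lemma 2.** *If $y$ is a tuple in $W^*(x)$, every model $A$ of $x$ extends to a model $(A,B)$ of $(x,y)$.*

*Proof.* It suffices to adjoin one contraction $y$. By Kaplansky's theorem there are $*$-polynomials $p_j$ with $\|p_j(x)\|\le1$ and $\|p_j(x)-y\|_2\to0$. Hence the $*$-moments of $(x,p_j(x))$ converge to those of $(x,y)$.

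Put $F(a)=a\,g(a^*a)$, where $g(t)=\max(1,t)^{-1/2}$. The map $F$ takes values in the contractions and fixes each contraction. By the Weierstrass theorem, it is a uniform limit of $*$-polynomials on norm-bounded sets. So $B^j=F(p_j(A))$ is a contraction, and $(A,B^j)$ is a model of $(x,p_j(x))$. Take $B_s=B_s^{j(s)}$, with $j(s)\to\infty$ sufficiently slowly. ∎

**Lemma 3.** *$\mathfrak K_2(x)=0$ if and only if every model of $x$ has a small conjugate. Moreover, let $0<\omega<1$ and $c\ge0$. If every model of $x$ has a conjugate with $h_{\omega/3}\le c$, then $\mathfrak K(x;\omega)\le c/|\log\omega|$.*

*Proof.* Suppose $\mathfrak K_2(x)=0$, and let $A$ be a model bounded by $R$. For any $m$ and $\gamma$, we have $A_s\in\Gamma_R(x;m,k_s,\gamma)$ for all large $s$. So there are integers $\kappa_2<\kappa_3<\cdots$ such that, for $k\ge\kappa_j$, the values of $A$ on level $k$ are covered by at most $e^{k^2/j}$ orbit balls of radius $1/j$. When $\kappa_j\le k_s<\kappa_{j+1}$, conjugate $A_s$ to within $1/j$ of one of their centres. The resulting conjugate of $A$ is small.

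It remains to prove the last assertion, whose case $c=0$ gives the converse. Suppose $\mathfrak K(x;\omega)>c/|\log\omega|$. Then there are $R$, $c'>c$ and $\kappa_1<\kappa_2<\cdots$ with
$$\nu(\Gamma_R(x;j,\kappa_j,1/j),\omega)\ge e^{c'\kappa_j^2}.$$
In the $j$th of these microstate sets, choose a maximal subset with pairwise orbit distances at least $\omega$. It is finite by total boundedness. By maximality it is the set of centres of a cover, so it has at least $e^{c'\kappa_j^2}$ points.

List these subsets one after another. The result is a model of $x$. In every conjugate of it, the terms on each level are at mutual distance at least $\omega$. Thus every conjugate has $h_{\omega/3}\ge c'>c$. ∎

**Proof of Theorem A(1).** Let $y$ be any generating tuple and $B$ a model of $y$. By Lemma 2, extend it to a model $(A,B)$ of $(x,y)$. By Lemma 3, conjugate the pair so that $A$ is small. Then $B$ is small by Lemma 1. So $\mathfrak K_2(y)=0$ by Lemma 3. ∎

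## 3. Intertwiners and the closure properties

By comparison of volumes, a ball of radius $\rho$ in a $d$-dimensional real normed space has an $\varepsilon$-net of at most $(3\rho/\varepsilon)^d$ points when $0<\varepsilon\le\rho$.

We use this as follows. Suppose that, for large $s$, we have $\|Y_s\|_2\le\rho$ and $Y_s$ is within $\varepsilon$ of a subspace $E_s$ of real dimension at most $dk_s^2$. If the sequence $(E_s)$ has few values, then projecting $Y_s$ orthogonally onto $E_s$ gives
$$
h_{2\varepsilon}(Y)\le d\log(3\rho/\varepsilon).\tag{3.1}
$$

**Lemma 4.** *Let $\mu,\mu'$ be compactly supported probability measures on $\mathbb C$ with no common atom. Let $V^j,W^j\in\mathcal S$ be models of elements $v_j,w_j$ whose $*$-moments converge to those of $\mu,\mu'$, respectively. If $Y\in\mathcal B$ and $\|V^jY-YW^j\|_2\to0$, then $Y\in\mathcal S$.*

No joint moments are assumed to converge, and $Y$ need not be a model of anything.

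*Proof.* Assume $\|Y\|\le1$, and fix $0<\varepsilon<1$. The diagonal is null for $\mu\times\mu'$. Fix $C$ larger than $|z-w|^2$ on the support of this measure. By dominated convergence, for large $m$ the nonnegative polynomial $f(t)=2(1-t/C)^{2m}$ satisfies
$$\iint f(|z-w|^2)\,d\mu(z)\,d\mu'(w)<\varepsilon .$$
Choose $r>0$ such that $f\ge1$ on $[0,r^2]$.

For $V,W\in\mathcal B$, consider the operator $L_s(Z)=V_sZ-ZW_s$ on the Hilbert space $M_{k_s}(\mathbb C)$. Its adjoint is $Z\mapsto V_s^*Z-ZW_s^*$, and an operator $Z\mapsto PZQ$ has trace $k_s^2\operatorname{tr}(P)\operatorname{tr}(Q)$. Hence $k_s^{-2}\operatorname{Tr}f(L_s^*L_s)$ is a fixed linear combination of products of a $*$-moment of $V_s$ and a $*$-moment of $W_s$. The same combination of the moments of $\mu$ and $\mu'$ is the integral above.

So we may take $(V,W)=(V^j,W^j)$ with $j$ so large that
$$
\lim_s k_s^{-2}\operatorname{Tr}f(L_s^*L_s)<\varepsilon,\qquad \|VY-YW\|_2<r\varepsilon .
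$$
Both inequalities survive a sufficiently fine rounding of $V$ and $W$. We may therefore assume that $(L_s)$ has few values.

Let $E_s$ be the spectral subspace of $L_s^*L_s$ for $[0,r^2]$. For large $s$,
$$
\dim_{\mathbb C}E_s\le\operatorname{Tr}f(L_s^*L_s)<\varepsilon k_s^2,\qquad
\operatorname{dist}(Y_s,E_s)\le r^{-1}\|L_s(Y_s)\|_2<\varepsilon .
$$
By (3.1), $h_{2\varepsilon}(Y)\le2\varepsilon\log(3/\varepsilon)$. Since $h_\eta\le h_{2\varepsilon}$ for $2\varepsilon\le\eta$, letting $\varepsilon\to0$ gives $h_\eta(Y)=0$ for every $\eta>0$. ∎

By part (1) and Lemma 3, to prove (2) or (3) it suffices to choose one generating tuple and show that each of its models has a small conjugate.

**Proof of Theorem A(2).** Let $x$ generate $N$, and let $(A,Y)$ be a model of $(x,a)$. Conjugate it so that $A$ is small. For each $j$, extend it to a model $(A,Y,V^j,W^j)$ of $(x,a,v_j,w_j)$. Then $V^j,W^j\in\mathcal S$ by Lemma 1, and
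$$\|V^jY-YW^j\|_2=\|v_ja-aw_j\|_2\to0 .$$
By Lemma 4, $Y$ is small. ∎

**Proof of Theorem A(3).** Let $x_i$ generate $N_i$. The diffuse algebra $N_1\cap N_2$ contains a Haar unitary $v$, that is, a unitary whose spectral distribution is uniform on the circle.

Let $(A_1,V,A_2)$ be a model of $(x_1,v,x_2)$, conjugated so that $(A_1,V)$ is small. Choose a unitary $U\in\mathcal B$ such that $(V',A_2')=U(V,A_2)U^*$ is small. Since $V'U=UV$, Lemma 4 gives $U\in\mathcal S$. As $\mathcal S$ is a $*$-algebra, $A_2=U^*A_2'U$ is small. ∎

**Proof of Theorem A(4).** Let $A$ be a model of a generating tuple $x$, and let $0<\omega<1$. Choose a tuple $y$ in some $N_j$ with $\|x-y\|_2<\omega/6$, and let $z$ generate $N_j$. Extend $A$ to a model $(A,B,C)$ of $(x,y,z)$, and conjugate so that $(B,C)$ is small. By (2.1), $h_{\omega/3}(A)=0$. By Lemma 3, $\mathfrak K(x;\omega)=0$. ∎

This completes the proof of Theorem A.

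## 4. The remaining theorems of Hadwin and Shen

### Hyperfinite algebras

**Theorem B ([HS, Theorem 2]).** *If $M$ is finitely generated and hyperfinite, then $\mathfrak K_2(M)=0$.*

*Proof.* By Theorem A(4), we may assume $M=\bigoplus_{i=1}^rM_{d_i}(\mathbb C)$. Let $(A^i_{\alpha\beta})$ be a model of its matrix units. Write $X\approx Y$ if $\|X-Y\|_2=0$. We perturb the model to exact matrix units in the standard way.

Label the pairs $(i,\alpha)$ by distinct integers $\ell(i,\alpha)$, and put $H=\operatorname{Re}\sum\ell(i,\alpha)A^i_{\alpha\alpha}$. Let $P^i_\alpha$ be the spectral projection of $H$ for the open interval of length $1$ centred at $\ell(i,\alpha)$. These projections are mutually orthogonal. The eigenvalue distributions of $H_s$ converge to a measure supported on the labels. Hence $P^i_\alpha\approx q(H)\approx A^i_{\alpha\alpha}$, where $q$ is a polynomial equal to $1$ at $\ell(i,\alpha)$ and to $0$ at the other labels.

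After discarding $o(k_s)$ dimensions, we may assume that the rank of $P^i_\alpha$ is independent of $\alpha$. Write $C=P^i_\alpha A^i_{\alpha1}P^i_1$ as $T^i_\alpha|C|$, with $T^i_\alpha$ a partial isometry from $P^i_1$ onto $P^i_\alpha$. We have $C^*C\approx P^i_1$, and $|t-1|\le|t^2-1|$ for $t\ge0$. Thus $|C|\approx P^i_1$, and $T^i_\alpha\approx A^i_{\alpha1}$.

The elements $T^i_\alpha(T^i_\beta)^*\approx A^i_{\alpha\beta}$ are exact matrix units, not necessarily summing to $1$. In $M_k(\mathbb C)$ such a system is determined up to unitary conjugacy by $r$ ranks, so there are at most $(k+1)^r$ classes. The model therefore has a small conjugate. Apply Lemma 3 and Theorem A(1). ∎

### Weakly thin algebras

Every unitary matrix is $e^{iH}$ with $H=H^*$ and $\|H\|\le\pi$, and $\|e^{iH}-e^{iH'}\|\le\|H-H'\|$ for self-adjoint $H,H'$. So, for $0<\eta\le1$, the volume bound shows that
$$
\mathcal U(k)\text{ has an operator-norm }\eta\text{-net of at most }(3\pi/\eta)^{k^2}\text{ points.}\tag{4.1}
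$$

The next theorem extends a result of Ge and Popa [GP]. We use the same dimension count as [HS], with rounding in place of the orbit coverings.

**Theorem C ([HS, Theorem 7]).** *Let $M$ be finitely generated, with subalgebras $N_0,N_1$ satisfying $\mathfrak K_2(N_0)=\mathfrak K_2(N_1)=0$. Suppose that $\xi_1,\dots,\xi_n\in L^2(M)$ and that the span of $\bigcup_lN_0\xi_lN_1$ is dense in $L^2(M)$. Then $\mathfrak K_1(M)\le2n+1$.*

*Proof.* Let $x$ generate $M$, let $0<\omega<1$, and put $\rho=\|x\|_2+1$ and $\varepsilon=\omega/9$. Approximate $x$ from the given span, and then approximate each $\xi_l$ by some $z_l\in M$. This gives tuples $a$ in $N_0$ and $b$ in $N_1$ with
$$
\|x-\Phi(a,z,b)\|_2<\varepsilon,\qquad \Phi(a,z,b)=\Big(\sum_{j,l}a_{ijl}z_lb_{ijl}\Big)_i .
$$
Append generators of $N_0$ to $a$ and generators of $N_1$ to $b$. The map $\Phi$ ignores these entries.

Extend a given model $X$ of $x$ to a model $(X,A,Z,B)$ of $(x,a,z,b)$, and conjugate so that $A$ is small. Choose a unitary $U$ such that $B'=U^*BU$ is small. Then
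$$\|XU-\Phi(A,ZU,B')\|_2<\varepsilon,$$
and this survives a sufficiently fine rounding of $A$ and $B'$. After rounding, the ranges of the linear maps $\Phi(A_s,\cdot\,,B'_s)$ have few values and real dimension at most $2nk_s^2$. By (3.1),
$$h_{2\varepsilon}(XU)\le2n\log(3\rho/\varepsilon).$$

For large $s$, if $\|X_sU_s-P\|_2\le2\varepsilon$ and $U'$ is a unitary with $\|U_s-U'\|\le\varepsilon/\rho$, then $\|X_s-PU'^*\|_2\le3\varepsilon$. So (4.1) gives
$$h_{3\varepsilon}(X)\le(2n+1)\log(3\pi\rho/\varepsilon).$$
By Lemma 3, $\mathfrak K(x;\omega)\le(2n+1)\log(27\pi\rho/\omega)/|\log\omega|$. Let $\omega\to0$. ∎

### Free entropy dimension

For a self-adjoint tuple $x$, Jung's formula [J1] for Voiculescu's free entropy dimension is
$$
\delta_0(x)=\limsup_{\omega\to0}\,\sup_R\,\inf_{m,\gamma}\,\limsup_k\frac{\log\operatorname{cov}_\omega\Gamma^{\mathrm{sa}}_R(x;m,k,\gamma)}{k^2|\log\omega|}.
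$$
Here $\Gamma^{\mathrm{sa}}$ consists of the self-adjoint tuples in $\Gamma$, and in this formula only, $\log0=-\infty$.

Sufficiently accurate microstates lie in the $\|\cdot\|_2$-ball of radius $\rho=\|x\|_2+1$. By (4.1), the part of an orbit ball of radius $\omega$ inside that ball is covered by $(3\pi\rho/\omega)^{k^2}$ ordinary balls of radius $3\omega$. Hence $\delta_0(x)\le1+\mathfrak K_1(x)$.

Every self-adjoint generating tuple therefore has $\delta_0\le1$ in Theorems A and B, and $\delta_0\le2n+2$ in Theorem C. A free semicircular $m$-tuple generates $L(\mathbb F_m)$ and has $\delta_0=m$ [V]. So the algebras in Theorems A and B are not isomorphic to $L(\mathbb F_m)$ for $2\le m<\infty$, and those in Theorem C are not isomorphic to $L(\mathbb F_m)$ for $2n+2<m<\infty$.
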